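\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{On Complete Riemannian Metrics\\ on Spaces of Embedded Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

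\begin{document}
\maketitle

\begin{abstract}
We construct an explicit, reparametrization-invariant, strong Riemannian metric on the manifold of $H^s$-embeddings of a closed $n$-manifold into a complete Riemannian manifold, for every $n$ and every real $s>n/2+1$. Its bounded sets are relatively weakly compact, it is metrically and geodesically complete, and it admits minimizing geodesics. Döhrer, Reiter, and Schumacher obtained such a metric for curves in Euclidean space and $3/2<s<2$. Our range of $s$ is optimal. Without its self-repulsive term, the metric has the same properties on the space of immersions, which proves a conjecture of Bauer, Maor, and Wirth. For surfaces in Euclidean space we show in addition that no curvature weight is needed: the constant-coefficient Sobolev metrics of integer order at least three are complete.

\medskip\noindent
\textbf{MSC-2020 classification:} 58B20; 58D10; 58E10
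\end{abstract}

\section{Introduction}

A deformation of a knot or a membrane is physically meaningful only as long as the object does not pass through itself. To speak of the cheapest such deformation between two states, one needs a Riemannian metric on the space of embeddings for which no degenerate state can be reached at finite cost. There are several ways to degenerate. A family of embeddings may
\begin{itemize}\itemsep0pt
\item[(a)] lose regularity,
\item[(b)] be stretched without bound or cease to be immersed,
\item[(c)] escape to infinity, or
\item[(d)] touch itself.
\end{itemize}
The cost should also be independent of the parametrization.

Döhrer, Reiter, and Schumacher \cite{DRS} found such a metric for closed curves of class $H^s$ in $\R^m$, where $3/2<s<2$, and deferred higher dimensions to later work. In this paper we remove the restrictions on the dimension, the order, and the ambient space. Our metric is built differently from theirs, also in the case of curves.

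Throughout, $M$ is a closed manifold of dimension $n\ge1$, not necessarily connected, $N$ is a complete connected Riemannian manifold, and $s>n/2+1$ is real. We write $\Emb^s\subset\Imm^s\subset H^s(M;N)$ for the open sets of embeddings and immersions. The group $\cG$ consists of all $H^s$-diffeomorphisms of $M$; if $M$ is oriented, one may take the orientation-preserving ones instead.

\subsection{Completeness in infinite dimensions}

The Hopf--Rinow theorem fails on Hilbert manifolds \cite{Atkin}, so that its conclusions have to be established one by one. Maier \cite{Maier} has shown that every strong metric on a separable Hilbert manifold is conformal to a complete one with minimizing geodesics. His conformal factor does not respect symmetries, and he asks for a reparametrization-invariant construction on spaces of immersions.

For immersed closed curves, invariant Sobolev metrics are known to be complete for integer orders $\ge2$ \cite{BrMM,Bruveris}, also in curved ambient spaces \cite{BMM}, and for real orders $>3/2$ in $\R^m$ \cite{BHeM}. For diffeomorphism groups, and hence for deformations of the whole ambient space, see \cite{BV}.

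The closest result in higher dimensions is due to Bauer, Maor, and Wirth \cite{BMW}. They prove completeness and existence of minimizing geodesics for immersed surfaces in $\R^m$, for metrics of integer order $\ge3$ that carry mean curvature weights. They conjecture that a mean-curvature weighted metric with these properties exists for every $n$, every real order $>n/2+1$, and every $N$ of bounded geometry. This is their version of a conjecture of Mumford. They also ask whether the weights can be omitted, and they propose embedded surfaces as a further problem.

\subsection{Tangent-point energies}

Lemma~\ref{lem:rho} provides a smooth, isometry-invariant function $\rho\colon N\to[1,\infty)$ with $\rho\cdot\inj_N\ge2$ that accounts for the local geometry of $N$. It is constant if $N$ has bounded geometry, and $\rho=1$ for $N=\R^m$. Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and an even integer $r$ with
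\begin{equation}\label{eq:r}
r\cdot\min\{1,\,s-1-n/2\}>n+1 .
\end{equation}
For $f\in\Emb^s$ let $P_f(x)$ be the orthoprojector onto the normal space at $x$, and let $\xi_f(x,y):=\exp_{f(x)}^{-1}f(y)$. We define
\begin{equation}\label{eq:E}
E(f):=\iint_{M\times M}\chi\big(\rho(f(x))\,|\xi_f(x,y)|\big)\,
\frac{|P_f(x)\,\xi_f(x,y)|^r}{|\xi_f(x,y)|^{r+2n+1}}\dvol_f(x)\dvol_f(y).
\end{equation}
The integrand is understood to vanish where $d_N(f(x),f(y))\ge1/\rho(f(x))$. For $N=\R^m$ this is, up to the cutoff, a generalized tangent-point energy; see \cite{SvdM,BR}.

\subsection{Definition of the metric}

An immersion $f$ induces a metric $g_f$ on $M$, a mean curvature vector $H_f$, and a covariant derivative $\nabla$ on tensor fields with values in $f^*TN$. On these fields we consider the Schrödinger operator
\[
L_f:=\nabla^*\nabla+V_f,\qquad
V_f:=\begin{cases}(\rho\circ f)^2+|H_f|^2,&n\ge2,\\ 1+\ell_f^{-2},&n=1.\end{cases}
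\]
Here $\ell_f(x)$ is the length of the component containing $x$. It replaces the curvature of a curve, which need not be a function if $s<2$. Write
\[
s=k+\theta\quad\text{with}\quad k\in\mathbb N,\quad 0<\theta\le1 .
\]
Our metrics on $\Imm^s$ and $\Emb^s$ are, respectively,
\begin{align}
G_f(u,u)&:=\norm{L_f^{(s-1)/2}u}_{L^2(f)}^2+\sum_{j=1}^k\norm{L_f^{(s-j)/2}\nabla^ju}_{L^2(f)}^2,\label{eq:G}\\
\widehat G&:=G+DE\otimes DE.\label{eq:Ghat}
\end{align}
The rank-one term goes back to Gordon \cite{Gordon}. It was combined with a tangent-point energy for discrete surfaces in \cite{SSRC}. As observed in \cite{DRS}, Gordon's argument needs a proper function, which $E$ is not. Here the required compactness comes from $G$.

\subsection{Main results and outline of the paper}

\begin{theorem}\label{thm:main}
Let $\cM$ be either $\Emb^s$ with the metric $\widehat G$ or $\Imm^s$ with the metric $G$. The metric is smooth, strong, and invariant under $\cG$ and $\Isom(N)$. Moreover:
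\begin{itemize}\itemsep0pt
\item[(i)] Bounded sets are relatively compact in $\cM$ for the weak $H^s$-topology.
\item[(ii)] $\cM$ is complete with respect to the geodesic distance.
\item[(iii)] Geodesics exist for all times. If the initial data are of class $H^l$ with $l\in[s,\infty]$, then the geodesic is a smooth path in $H^l$.
\item[(iv)] Any two points in the same component are joined by a minimizing geodesic.
\item[(v)] The shape space $\cM/\cG$ is a complete extended metric space. Every finite distance in it is realized by an optimal reparametrization and by a minimizing geodesic.
\end{itemize}
\end{theorem}

For immersions these statements include all six assertions of the conjecture in \cite{BMW}, which does not prescribe the form of the weight. For surfaces in $\R^m$ we can also answer the question about unweighted metrics.

\begin{theorem}\label{thm:surfaces}
Let $n=2$, let $N=\R^m$, and let $s\ge3$ be an integer. Then Theorem~\ref{thm:main} remains true if $G$ is replaced, also in \eqref{eq:Ghat}, by
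\[
G^\circ_f(u,u):=\sum_{j=0}^sc_j\norm{\nabla^ju}_{L^2(f)}^2,\qquad c_j\ge0,\quad c_0,c_s>0 .
\]
\end{theorem}

We do not know whether Theorem~\ref{thm:surfaces} extends to $n\ge3$. Appendix~\ref{app} contains two obstructions. No invariant metric of order at most $n/2+1$ prevents (b), whatever its weights. On surfaces, metrics defined by a power of the Laplacian alone do not prevent (b) either, whatever their order.

We follow the Grönwall strategy of \cite{Bruveris,DRS,BMW}, and we take the use of the Michael--Simon inequality from \cite{BMW}. The new point is to put $|H_f|^2$ into the operator. The heat semigroup of $L_f$ then obeys bounds that are independent of $f$, and these give Sobolev inequalities of every real order (Section~\ref{sec:L}). Section~\ref{sec:metric} turns them into control of bounded sets. Sections~\ref{sec:complete}--\ref{sec:shape} finish the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:surfaces} is proved in Section~\ref{sec:surfaces}, by differentiating an optimal Sobolev constant along a path.

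\section{Preliminaries}

\subsection{Sobolev spaces}

We fix a smooth metric $\bar g$ on $M$, with connection $\bar\nabla$ and distance $\bar d$. Norms refer to $\bar g$, except for $\norm{\cdot}_{L^p(f)}$, which refers to $g_f$. We also fix a closed isometric embedding $N\subset\R^m$ \cite{Mueller}. Then $H^s(M;N)$ is a weakly closed submanifold of $H^s(M;\R^m)$, and smooth maps are dense in it. We use the following standard facts.
\begin{itemize}
\item[(S1)] Multiplication $H^a\times H^b\to H^c$ is bounded if $\min\{a,b\}\ge c$, $a+b\ge0$, and $a+b-c>n/2$; see \cite{BH}.
\item[(S2)] If $\sigma>n/2$ and $\Phi$ is a smooth fiber-preserving map, then $w\mapsto\Phi(w)$ is smooth on $H^\sigma$, and $\norm{\Phi(w)}_{H^\sigma}\le C(1+\norm w_{H^\sigma})$. Here $C$ is uniform as long as $w$ takes values in a fixed compact subset of the domain of $\Phi$; see \cite[Ch.~2]{Taylor}.
\item[(S3)] If $\sigma>0$, $\frac1a+\frac1b=\frac1c+\frac1d=\frac12$, and $a,d<\infty$, then
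\[
\norm{vw}_{H^\sigma}\le C\big(\norm v_{H^{\sigma,a}}\norm w_{L^b}+\norm v_{L^c}\norm w_{H^{\sigma,d}}\big),
\]
where $H^{\sigma,a}$ is the Bessel potential space; see \cite[Ch.~2]{Taylor}.
\item[(S4)] The group $\cG$ acts continuously on $H^s$. Local diffeomorphisms of class $H^s$ have local inverses of class $H^s$, and precomposition with them preserves $H^s$; see \cite{IKT}.
\end{itemize}
We put $p:=2(s-1)>n$ and
\[
p_0:=p_1:=\infty,\qquad p_j:=p/(j-1)\in(2,\infty)\quad\text{for }2\le j\le k .
\]
Since $\frac n2-\frac n{p_j}=\frac np(s-j)$ for $j\ge1$, we have
\begin{equation}\label{eq:exponents}
s-\max\{j,1\}>\tfrac n2-\tfrac n{p_j}\qquad\text{for }0\le j\le k .
\end{equation}

We call $\cK\subset\Imm^s$ \emph{controlled} if it is bounded in $H^s$ and if there is a $c>0$ with $g_f\ge c\,\bar g$ for all $f\in\cK$. The weak closure of such a set is controlled as well. It is weakly compact, and it is compact in $C^1$ and in $H^{s'}$ for $s'<s$. A sufficiently small $H^s$-neighborhood of a controlled set is controlled.

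\subsection{Geometric operators}

It is convenient to work on bundles that do not depend on $f$. Let $\Pi_f(x)$ be the orthoprojector of $\R^m$ onto $T_{f(x)}N$, and let $\Pi_f^\perp:=1-\Pi_f$. The formula
\[
\nabla u:=\Pi_f\,d(\Pi_fu)+\Pi_f^\perp d(\Pi_f^\perp u)=du+b_fu,\qquad b_f:=(2\Pi_f-1)\,d\Pi_f,
\]
defines a metric connection on $M\times\R^m$ that restricts to the pullback connection on $f^*TN$. Note that $b_f$ is a smooth function of $(f,df)$.

Suppose that $s>2$, which is automatic for $n\ge2$. On $\cT_j:=(T^*M)^{\otimes j}\otimes\R^m$ we couple this connection to the Levi-Civita connection of $g_f$. With $*$ denoting bilinear contractions, we get
\begin{equation}\label{eq:A}
\nabla T=\bar\nabla T+A_f*T,\qquad A_f=\Phi(f,df)*\bar\nabla^2f+\Psi(f,df),
\end{equation}
where $\Phi$ and $\Psi$ are smooth on $1$-jets of immersions. The mean curvature has the same form as $A_f$. By (S1) and (S2), both $A_f$ and $H_f$ depend smoothly on $f$ as elements of $H^{s-2}\subset L^p$.

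We refer to the remaining case $n=1$, $s\le2$ as the \emph{low-order case}. There $k=1$. We identify all $\cT_j$ with $M\times\R^m$ by means of the unit tangent, so that $\nabla T=|f'|^{-1}(T'+b_fT)$ is the derivative with respect to arc length.

In all cases, $L_f$ is the self-adjoint operator associated with the forms
\[
a_f(T,T):=\int_M|T|^2\dvol_f,\qquad q_f(T,T):=\int_M\big(|\nabla T|^2+V_f|T|^2\big)\dvol_f
\]
on $L^2$ and $H^1$; see Lemma~\ref{lem:coercive}. It satisfies $L_f\ge1$ and commutes with $\Pi_f$. Thus \eqref{eq:G} extends to all $u\in H^s(M;\R^m)$, while its value on tangent vectors is independent of the embedding $N\subset\R^m$.

\subsection{Geometric inequalities}

Let $n\ge2$. The Michael--Simon inequality \cite{MS} states that
\begin{equation}\label{eq:MS}
\norm v_{L^{n/(n-1)}(f)}\le C_S\int_M\big(|dv|+|H_f|\,|v|\big)\dvol_f
\end{equation}
for smooth immersions $f\colon M\to\R^m$ and Lipschitz functions $v$, with $C_S=C_S(n)$. Suppose that $N$ has sectional curvature bounded above and positive injectivity radius. Hoffman and Spruck \cite{HS} proved that there is then an $\omega=\omega(n,N)>0$ such that \eqref{eq:MS} holds, with another constant, for immersions into $N$ and all $v\ge0$ whose support has volume at most $\omega$.

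\begin{lemma}\label{lem:rho}
There are a smooth $\Isom(N)$-invariant function $\rho\colon N\to[1,\infty)$ with $\rho\cdot\inj_N\ge2$ and a constant $C$ such that, if $n\ge2$,
\begin{equation}\label{eq:MSN}
\norm v_{L^{n/(n-1)}(f)}\le C\int_M\big(|dv|+(|H_f|+\rho\circ f)\,|v|\big)\dvol_f
\end{equation}
for all smooth immersions $f\colon M\to N$ and Lipschitz functions $v$. Under the hypotheses of Hoffman and Spruck, $\rho$ can be any constant $\ge\max\{1,2/\inf\inj_N\}$.
\end{lemma}

\begin{proof}
We begin with the last claim and may assume $0\le v\not\equiv0$. Put $t:=2\norm v_{L^1(f)}/\omega$. The support of $(v-t)_+$ has volume at most $\omega/2$, so \cite{HS} applies to this function. The rest satisfies
\[
\norm{\min\{v,t\}}_{L^{n/(n-1)}(f)}\le t^{1/n}\norm v_{L^1(f)}^{(n-1)/n}=(2/\omega)^{1/n}\norm v_{L^1(f)} .
\]

For general $N$, let $\mathrm{II}$ be the second fundamental form of $N\subset\R^m$. For $y\in N$ let $\kappa(y)$ be the infimum over $\gamma\in\Isom(N)$ of the maximum of $n|\mathrm{II}|$ on $\bar B_1(\gamma y)$. Applying \eqref{eq:MS} to the maps $\gamma\circ f$ gives \eqref{eq:MSN}, with the number $\kappa(y)$ in place of $\rho$, whenever $v$ is supported in $f^{-1}(\bar B_1(y))$. Define
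\[
\psi_y(z):=\frac{(1-d_N(y,z))_+}{\int_N(1-d_N(y',z))_+\,dy'},\qquad\text{so that}\quad v=\int_N(\psi_y\circ f)\,v\,dy .
\]
By Minkowski's inequality, \eqref{eq:MSN} holds for all $v$ as soon as $\rho$ dominates
\[
z\mapsto\int_N\big(\kappa(y)\psi_y(z)+\operatorname{lip}\psi_y(z)\big)\,dy ,
\]
where $\operatorname{lip}$ is the pointwise Lipschitz constant. This function and $1+2/\inj_N$ are invariant and locally bounded. As $\Isom(N)$ acts properly, there are invariant smooth partitions of unity \cite{Palais}, and these yield a common smooth invariant majorant. For $n=1$ we only need to majorize $1+2/\inj_N$.
\end{proof}

\section{The operator $L$}\label{sec:L}

\subsection{Sobolev inequalities}

The next lemma is Nash's argument \cite{Nash}, applied to a vector bundle.

\begin{lemma}\label{lem:sobolev}
Let $f$ be a smooth immersion, let $V\ge1$ be smooth, and let $q$ be the quadratic form of $L=\nabla^*\nabla+V$. Suppose that all Lipschitz functions $v$ satisfy
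\begin{equation}\label{eq:GN}
\norm v_{L^{2n/(n-1)}(f)}^2\le C_0\norm v_{L^2(f)}\,q(v)^{1/2}.
\end{equation}
If $2\le b\le\infty$ and $\sigma>\frac n2-\frac nb$, then
\[
\norm T_{L^b(f)}\le C(n,b,\sigma,C_0)\,\norm{L^{\sigma/2}T}_{L^2(f)}
\]
for all smooth functions and all smooth sections $T$ of $\cT_j$. For $V=V_f$, the hypothesis \eqref{eq:GN} holds with $C_0$ independent of $f$.
\end{lemma}

\begin{proof}
All norms refer to $g_f$. Combining \eqref{eq:GN} with Hölder's inequality $\norm v_2^{n+1}\le\norm v_1\norm v_{2n/(n-1)}^n$ gives $\norm v_2^{2+4/n}\le C\,q(v)\norm v_1^{4/n}$.

Let $T_t:=e^{-tL}T$. Since the connection is metric and $V\ge0$, the functions $(|T_t|^2+\varepsilon^2)^{1/2}$ are subsolutions of the scalar heat equation. Hence $\norm{T_t}_1\le\norm T_1$. Kato's inequality $|d|T_t||\le|\nabla T_t|$ now yields
\[
\tfrac d{dt}\norm{T_t}_2^2=-2q(T_t)\le-2q(|T_t|)\le-c\,\norm{T_t}_2^{2+4/n}\norm T_1^{-4/n},
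\]
so $\norm{e^{-tL}}_{1\to2}\le Ct^{-n/4}$. By duality the same bound holds from $L^2$ to $L^\infty$. Using Hölder's inequality and $L\ge1$, we obtain
\[
\norm{e^{-tL}}_{2\to b}\le C\,t^{-\frac12(\frac n2-\frac nb)}e^{-t/2}.
\]
The first claim follows, because $L^{-\sigma/2}$ is a constant multiple of $\int_0^\infty t^{\sigma/2-1}e^{-tL}\,dt$.

For $V=V_f$ and $n\ge2$, apply \eqref{eq:MSN} to $v^2$ and use the Cauchy--Schwarz inequality. For $n=1$ use $\sup v^2\le\int(2|v||dv|+\ell_f^{-1}v^2)\dvol_f$ instead.
\end{proof}

\subsection{Smoothness}

\begin{lemma}\label{lem:coercive}
The forms $a_f$ on $L^2$ and $q_f$ on $H^1$ depend smoothly on $f\in\Imm^s$ and induce the respective topologies. Suppose that
\begin{equation}\label{eq:C1}
\norm f_{C^1}\le C_1,\qquad g_f\ge C_1^{-1}\bar g,\qquad\text{and, if }s>2,\quad\norm f_{W^{2,p}}\le C_1 .
\end{equation}
Then $\norm T_{H^\theta}\le C\norm{(1+\nabla^*\nabla)^{\theta/2}T}_{L^2(f)}$, where $C$ depends on $f$ only through $C_1$.
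\end{lemma}

\begin{proof}
Let $s>2$. By (S1), multiplication by $A_f$ or $H_f$ maps $H^1$ to $L^2$, which gives boundedness and smoothness. Under \eqref{eq:C1} we have
\[
\norm{A_f*T}_{L^2}\le C\norm{A_f}_{L^p}\norm T_{H^{n/p}}\le\tfrac12\norm T_{H^1}+C\norm T_{L^2},
\]
because $n/p<1$. Thus $\norm T_{H^1}\le C\norm{(1+\nabla^*\nabla)^{1/2}T}_{L^2(f)}$. In the low-order case all of this is immediate, since $b_f$ is bounded. The estimate in $H^\theta$ follows by interpolation with $L^2$.
\end{proof}

Smooth dependence of fractional Laplacians on the underlying metric was established in \cite{BBHM,BHM20}. As our operator contains a rough potential, we give a direct proof at the level of forms.

\begin{lemma}\label{lem:forms}
Let $X_1\subset X_0$ be densely and continuously embedded Hilbert spaces, and let $0<\tau\le1$. Let $a$ and $q$ be inner products that induce the topologies of $X_0$ and $X_1$, and let $L$ be the associated operator. Then the inner product $q^\tau:=a(L^{\tau/2}\cdot,L^{\tau/2}\cdot)$ on $[X_0,X_1]_\tau$ depends smoothly on $(a,q)$.
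\end{lemma}

\begin{proof}
Let $\tau<1$. It is classical that $[X_0,X_1]_\tau$ is the domain of $L^{\tau/2}$. By the spectral theorem,
\[
q^\tau=\frac{\sin\pi\tau}\pi\int_0^\infty K_t\,t^{\tau-1}dt,\qquad
K_t(T,T):=\min_{R+S=T}\big(a(R,R)+t^{-1}q(S,S)\big).
\]
Fix $(a_0,q_0)$, with corresponding forms $K^0_t$, and equip $X_0\times X_1$ with the inner product $a_0\oplus t^{-1}q_0$. The form $a\oplus t^{-1}q$ is represented by an operator $B$. The linear map $(a,q)\mapsto B$ is bounded independently of $t$ and sends $(a_0,q_0)$ to the identity.

Let $Z$ be the kernel of $(R,S)\mapsto R+S$. This map identifies $Z^\perp$ isometrically with $(X_0,K_t^0)$. With respect to the splitting $Z^\perp\oplus Z$, the form $K_t$ is represented by the Schur complement $B_{11}-B_{12}B_{22}^{-1}B_{21}$. On $\{\norm{B-1}\le1/2\}$, each derivative of the Schur complement is bounded by an absolute constant. Hence, on a neighborhood of $(a_0,q_0)$ and in directions of norm one, the derivatives with respect to $(a,q)$ satisfy
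\[
|D^iK_t(T,T')|\le C_i\,K_t^0(T,T)^{1/2}K_t^0(T',T')^{1/2}\qquad\text{for all }t>0 .
\]
We integrate and apply the Cauchy--Schwarz inequality. This bounds the integral of each derivative by $C_i\,q_0^\tau(T,T)^{1/2}q_0^\tau(T',T')^{1/2}$, and Taylor's formula gives the claim.
\end{proof}

\begin{theorem}\label{thm:Lsmooth}
For $0<\sigma\le s-1$, the map $f\mapsto\norm{L_f^{\sigma/2}\,\cdot\,}^2_{L^2(f)}$ is smooth from $\Imm^s$ to the bounded quadratic forms on $H^\sigma(\cT_j)$. This remains true if $V_f$ is replaced by $1$. For $1\le j\le s$, the operator $\nabla^j\colon H^s\to H^{s-j}$ depends smoothly on $f$.
\end{theorem}

\begin{proof}
The operator $\nabla\colon H^s(\cT_0)\to H^{s-1}(\cT_1)$ is smooth in $f$ by (S1) and (S2). For $\sigma\le1$ the first claim follows from Lemmas~\ref{lem:coercive} and~\ref{lem:forms}. This settles the low-order case.

Let $s>2$. By (S1), multiplication by an element of $H^{s-2}$ maps $H^c$ to $H^{c-1}$ for $0\le c\le s-1$, and multiplication by an element of $H^{s-1}$ preserves $H^c$ for $|c|\le s-1$. So $\nabla\colon H^c\to H^{c-1}$ is smooth in $f$ for $0\le c\le s-1$, which gives the last claim. We view $|H_f|^2$ as two successive multiplications by $H_f$. Then
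\[
L_f=-\tr_{g_f}\nabla\nabla+V_f\colon H^c\to H^{c-2}
\]
is smooth in $f$ for $1\le c\le s-1$. Also, $a_f$ extends to a pairing of $H^{-c}$ with $H^c$ for $0\le c\le1$, smoothly in $f$. The identity $a_f(L_fT,T')=q_f(T,T')$ holds on $H^1$, by approximation with smooth $f$, $T$, and $T'$. In particular, the Hilbert scale of $L_f$ coincides with $H^c$ for $|c|\le1$.

Write $\sigma=2i+\tau$ with $-1<\tau\le1$, and let $T\in H^\sigma$. Then $T,\dots,L_f^{i-1}T$ lie in $H^1$, and $S:=L_f^iT$ lies in $H^\tau$. Thus $T$ is in the domain of $L_f^{\sigma/2}$, and
\[
\norm{L_f^{\sigma/2}T}_{L^2(f)}^2=
\begin{cases}q_f^\tau(S,S),&\tau\ge0,\\ \big\langle a_fS,\,(q_f^{-\tau})^{-1}a_fS\big\rangle,&\tau<0.\end{cases}
\]
Here $q_f^0:=a_f$, and in the second line forms are regarded as maps into the dual of $H^{-\tau}$. Both expressions are smooth in $f$ by Lemma~\ref{lem:forms}.
\end{proof}

\section{The metric}\label{sec:metric}

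\subsection{Norm bounds}

We measure a tangent vector by the covariant quantity
\[
\cN_f(u):=\sum_{j=0}^k\norm{\nabla^ju}_{L^{p_j}(f)}+\norm{(1+\nabla^*\nabla)^{\theta/2}\nabla^ku}_{L^2(f)} .
\]
It is continuous in $(f,u)\in\Imm^s\times H^s$ by Theorem~\ref{thm:Lsmooth} and \eqref{eq:exponents}.

\begin{lemma}\label{lem:NG}
There is a $C$ such that $\cN_f(u)\le C\norm u_{G_f}$ for all $f\in\Imm^s$ and $u\in H^s$.
\end{lemma}

\begin{proof}
Both sides are continuous, so we may assume that $f$ and $u$ are smooth. The sum in $\cN_f$ is bounded by Lemma~\ref{lem:sobolev} and \eqref{eq:exponents}. For the last term we use $1+\nabla^*\nabla\le L_f$ and the operator monotonicity of $t\mapsto t^\theta$.
\end{proof}

It is essential that the following bounds grow only linearly in the highest norm of $f$.

\begin{lemma}\label{lem:tame}
If $s>2$ and the first two conditions in \eqref{eq:C1} hold, then
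\begin{equation}\label{eq:tame1}
\norm u_{W^{2,p}}\le C\,(1+\norm f_{W^{2,p}})\,\cN_f(u).
\end{equation}
For every $s>n/2+1$, if all conditions in \eqref{eq:C1} hold, then
\begin{equation}\label{eq:tame2}
\norm u_{H^s}\le C\,(1+\norm f_{H^s})\,\cN_f(u).
\end{equation}
In both cases $C$ depends on $f$ only through $C_1$.
\end{lemma}

\begin{proof}
Put $T_j:=\nabla^ju$, $\cN:=\cN_f(u)$, and $K:=1+\norm f_{H^s}$. We have $\norm u_{C^1}\le C\cN$. If $s>2$, then
\[
\bar\nabla du=T_2-A_f*T_1-\bar\nabla(b_fu),\qquad|A_f|+|\bar\nabla b_f|\le C(1+|\bar\nabla^2f|),
\]
and this proves \eqref{eq:tame1}.

For \eqref{eq:tame2} we show $\norm{T_j}_{H^{s-j}}\le CK\cN$ by descending induction. The case $j=k$ is Lemma~\ref{lem:coercive}. Let $1\le j<k$, so that $s>2$. We apply (S3) with $\sigma=s-j-1$, $b=p_j$, and $c=p$. Since $n/p_j\le j-1$, the Sobolev embedding theorem gives
\begin{equation}\label{eq:product}
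\norm{v*T}_{H^{s-j-1}}\le C\big(\norm v_{H^{s-2}}\norm T_{L^{p_j}}+\norm v_{L^p}\norm T_{H^{s-j-1+n/p}}\big).
\end{equation}
Taking $j=1$, $v=\bar\nabla^2f$, and $T=\Phi(f,df)$, we deduce from (S2) that $\norm{A_f}_{H^{s-2}}\le CK$. Moreover $\norm{A_f}_{L^p}\le C$. Now \eqref{eq:A} and \eqref{eq:product} yield
\begin{align*}
\norm{T_j}_{H^{s-j}}&\le C\big(\norm{T_j}_{L^2}+\norm{T_{j+1}-A_f*T_j}_{H^{s-j-1}}\big)\\
&\le CK\cN+C\norm{T_j}_{H^{s-j-1+n/p}} .
\end{align*}
As $n/p<1$, the last term can be absorbed by interpolation between $L^2$ and $H^{s-j}$.

It remains to treat $j=0$. We have $du=T_1-b_fu$, and (S2) and (S3) give $\norm{b_fu}_{H^{s-1}}\le C(K\norm u_{L^\infty}+\norm u_{H^{s-1}})$. The last term is absorbed as before. In the low-order case $T_1$ carries the additional factor $|f'|$, and we use $\norm{|f'|T_1}_{H^{s-1}}\le C(K\norm{T_1}_{L^\infty}+\norm{T_1}_{H^{s-1}})$.
\end{proof}

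\subsection{Bounded sets}

By a \emph{path} we mean a map $\Gamma\in H^1(I;H^s)$, $I=[0,1]$, with values in the manifold under consideration. The geodesic distance is the infimum of the lengths of paths.

\begin{lemma}\label{lem:gronwall}
Let $\cK$ be controlled and $R<\infty$. Then there is a controlled set that contains every path $\Gamma$ in $\Imm^s$ with $\Gamma(0)\in\cK$ and $\int_0^1\cN_\Gamma(\dot\Gamma)\,dt\le R$.
\end{lemma}

\begin{proof}
We have $\norm{\Gamma(t)-\Gamma(0)}_{L^\infty}\le R$. For $X\in TM$,
\[
|\partial_tg_\Gamma(X,X)|=2\,|\langle\nabla_X\dot\Gamma,d\Gamma(X)\rangle|\le2\,\cN_\Gamma(\dot\Gamma)\,g_\Gamma(X,X).
\]
Thus $e^{-2R}g_{\Gamma(0)}\le g_{\Gamma(t)}\le e^{2R}g_{\Gamma(0)}$, and the first two conditions in \eqref{eq:C1} hold uniformly. If $s>2$, then \eqref{eq:tame1} and Grönwall's inequality give
\[
1+\norm{\Gamma(t)}_{W^{2,p}}\le e^{CR}(1+\norm{\Gamma(0)}_{W^{2,p}}).
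\]
So all of \eqref{eq:C1} holds uniformly. A second application of Grönwall's inequality, now with \eqref{eq:tame2}, bounds $\norm{\Gamma(t)}_{H^s}$.
\end{proof}

The next theorem lists all properties of $G$ that are needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:P}
The metric $G$ has the following properties.
\begin{itemize}
\item[(P1)] It is smooth, strong, and invariant under $\cG$ and $\Isom(N)$.
\item[(P2)] Bounded sets are controlled. On each controlled set, $\norm u_{H^s}\le C\norm u_{G_f}$.
\item[(P3)] For $s'<s$ close to $s$ there are nonnegative quadratic forms $G^{s'}_f$ on $H^{s'}(M;\R^m)$ that depend continuously, in operator norm, on $f\in\Imm^{s'}$. They satisfy $G_f^{s'}(u,u)\nearrow G_f(u,u)$ as $s'\nearrow s$, for all $(f,u)\in T\Imm^s$.
\end{itemize}
\end{theorem}

\begin{proof}
Smoothness follows from Theorem~\ref{thm:Lsmooth}. Lemmas~\ref{lem:NG}, \ref{lem:tame}, and~\ref{lem:gronwall} give (P2), and hence strongness. Invariance is clear for smooth data, and it extends by density and (S4).

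For (P3) let $\max\{k,n/2+1\}<s'<s$, and let $G^{s'}$ be \eqref{eq:G} with $s'$ in place of $s$. The integer $k$ is unchanged. Continuity is Theorem~\ref{thm:Lsmooth} for $s'$, and monotone convergence follows from $L_f\ge1$ and the spectral theorem.
\end{proof}

\subsection{Self-avoidance}

\begin{lemma}\label{lem:Esmooth}
The energy $E$ is smooth on $\Emb^s$ and invariant under $\cG$ and $\Isom(N)$.
\end{lemma}

\begin{proof}
Invariance follows from the change of variables formula. By \eqref{eq:r} there is an $\alpha\in(0,1)$ with $H^s\subset C^{1,\alpha}$ and $r\alpha>n+1$. We work near a fixed embedding and split \eqref{eq:E} by a partition of unity on $M\times M$. Away from the diagonal, the integrand is a smooth function of the $1$-jets of $f$ at $x$ and $y$. So this part is smooth in $f$.

The other parts are supported in sets $U\times U$, where $U$ is a convex coordinate patch so small that the cutoff equals $1$. Put $h:=y-x$. For nearby $z,z'\in N$, Taylor's formula gives $\exp_z^{-1}z'=z'-z+B(z,z')[z'-z,z'-z]$ with smooth $B$. Therefore
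\[
\xi_f(x,y)=df(x)h+|h|^{1+\alpha}R_f(x,y),
\]
where $f\mapsto R_f\in L^\infty(U\times U)$ is smooth. Since $P_f(x)\,df(x)=0$, the quotient in \eqref{eq:E} equals
\[
|h|^{r\alpha-2n-1}\cdot|P_f(x)R_f|^r\cdot\big|df(x)\tfrac h{|h|}+|h|^\alpha R_f\big|^{-r-2n-1}.
\]
The first factor is integrable and independent of $f$. The other two, like the volume densities, are smooth in $f$ with values in $L^\infty$. Indeed, $r$ is even, and the last base is bounded away from zero if $U$ is small.
\end{proof}

\begin{lemma}\label{lem:avoid}
If $\cK\subset\Emb^s$ is controlled and $E$ is bounded on $\cK$, then the weak closure of $\cK$ is contained in $\Emb^s$.
\end{lemma}

\begin{proof}
The closure of $\cK$ is a $C^1$-compact set of immersions. So there are $c,\delta>0$ such that $d_N(f(x),f(y))\ge c\,\bar d(x,y)$ whenever $f\in\cK$ and $\bar d(x,y)\le\delta$. It suffices to bound
\[
\varepsilon(f):=\min\{d_N(f(x),f(y)):\bar d(x,y)\ge\delta\}>0
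\]
from below on $\cK$, since then every limit is injective.

Suppose that $\varepsilon=\varepsilon(f)$ is small, in particular smaller than $c\delta$. The minimum is then attained at a pair with $\bar d(x,y)>\delta$. By the first variation formula, $\xi_f(x,y)$ is normal to $f$ at $x$, that is, $|P_f(x)\xi_f(x,y)|=|\xi_f(x,y)|=\varepsilon$. The maps $f\in\cK$ are uniformly Lipschitz, and the $P_f$ are equicontinuous. Hence there is a $\kappa>0$, depending only on $\cK$, such that
\[
|P_f\xi_f|\ge\varepsilon/2\quad\text{and}\quad|\xi_f|\le2\varepsilon\qquad\text{on }B_{\kappa\varepsilon}(x)\times B_{\kappa\varepsilon}(y).
\]
The cutoff equals $1$ on this set. Consequently $E(f)\ge c'\varepsilon^{2n}\varepsilon^{-2n-1}=c'/\varepsilon$.
\end{proof}

It follows that $\widehat G$ inherits (P1)--(P3), with $\Emb$ in place of $\Imm$. For (P1) and (P2) we use Lemma~\ref{lem:Esmooth} and $\widehat G\ge G$. For (P3) we add $(DE(f)\,\Pi_fu)^2$ to $G^{s'}_f(u,u)$. This is admissible because \eqref{eq:r}, and hence Lemma~\ref{lem:Esmooth}, also holds for $s'$ close to $s$.

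\section{Completeness properties}\label{sec:complete}

In this and the next two sections, $(\cM,\mathsf G)$ is $(\Emb^s,\widehat G)$ or $(\Imm^s,G)$, and $\dist$ is its geodesic distance. Recall three facts on smooth strong metrics \cite[Ch.~VII, \S6, and Ch.~VIII, \S6]{Lang}. The distance induces the manifold topology, minimizing paths of constant speed are geodesics, and metric completeness implies geodesic completeness.

\subsection{Banach--Alaoglu property}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
A bounded set is controlled by (P2). So its weak closure is a weakly compact subset of $\Imm^s$. In the case of embeddings, $|DE(f)u|\le\norm u_{\widehat G_f}$ shows that $E$ is $1$-Lipschitz. Thus $E$ is bounded on bounded sets, and Lemma~\ref{lem:avoid} applies.
\end{proof}

\subsection{Metric completeness}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
A tail of a Cauchy sequence lies in a ball. Almost minimizing paths between its members lie in a larger ball. By (P2), the sequence is therefore Cauchy in $H^s$. Its limit belongs to $\cM$ by (i), and convergence in $H^s$ implies convergence with respect to $\dist$.
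\end{proof}

\subsection{Geodesic completeness}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Global existence follows from (ii). For the regularity statement we adapt the argument of Ebin and Marsden \cite{EM} to real orders. It suffices to treat $l=s+i+\delta<\infty$ with $i\in\mathbb N_0$ and $0\le\delta<1$.

Call a curve $c$ in a Banach space \emph{regular} if it is of class $C^i$ and, in case $\delta>0$, satisfies
\[
\sum_{j\le i}\int_0^1\norm{c^{(j)}(\tau)-c^{(j)}(0)}^2\,\frac{d\tau}{\tau^{1+2\delta}}<\infty .
\]
By the chain rule, smooth maps send regular curves to regular curves.

Choose finitely many smooth vector fields on $M$ that include, near each point, the coordinate fields of some chart. Let $\varphi_\tau$ denote any of their flows. Then $w\in H^s$ lies in $H^l$ if and only if all the curves $\tau\mapsto w\circ\varphi_\tau\in H^s$ are regular. Moreover, the norms $\norm{c^{(j)}(0)}$, $j\le i$, and the above integrals define an equivalent norm on $H^l$. Indeed, necessity follows by real interpolation from
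\[
\norm{w\circ\varphi_\tau-w}_{H^s}\le C\inf_{w_1\in H^{s+1}}\big(\norm{w-w_1}_{H^s}+\tau\norm{w_1}_{H^{s+1}}\big).
\]
Sufficiency follows from Plancherel's theorem after localizing to a chart in which the flows are translations.

Fix $t_0>0$ and $b\in\mathbb N$. The map $\Theta\colon T\cM\to C^b([-t_0,t_0];H^s)$ that assigns to initial data their geodesic is smooth. By invariance of the metric, $\Theta(w\circ\varphi_\tau)=\Theta(w)\circ\varphi_\tau$. If $w$ is of class $H^l$, then $\tau\mapsto\Theta(w)\circ\varphi_\tau$ is therefore a regular curve in $C^b([-t_0,t_0];H^s)$. So the geodesic and its first $b$ time derivatives take values in $H^l$. They are continuous in the $H^l$-norm by dominated convergence. As $t_0$ and $b$ were arbitrary, the claim follows.
\end{proof}

\section{Minimizing geodesics}\label{sec:min}

Let $\cE(\Gamma):=\frac12\int_0^1\mathsf G_\Gamma(\dot\Gamma,\dot\Gamma)\,dt$ be the path energy. Property (P3) represents $\cE$ as a supremum of energies of lower order, which makes its lower semicontinuity easy to prove.

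\begin{lemma}\label{lem:lsc}
Let $\Gamma_i$ be paths in $\cM$ with a common starting point and bounded energy. Then a subsequence converges in $C^0(I;C^1)$ to a path $\Gamma$ in $\cM$ with $\cE(\Gamma)\le\liminf_i\cE(\Gamma_i)$.
\end{lemma}

\begin{proof}
All paths lie in one ball, so they are bounded in $H^1(I;H^s)$ by (P2). Pass to a subsequence that realizes the limit inferior and converges weakly to some $\Gamma$. By the Arzelà--Ascoli theorem, $\Gamma_i\to\Gamma$ in $C^0(I;H^{s'})$ for every $s'<s$. By Theorem~\ref{thm:main}\,(i), $\Gamma$ takes values in $\cM$.

Fix $s'$ as in (P3). Since $\Gamma(I)$ is compact, $\mathsf G^{s'}_{\Gamma_i(t)}\to\mathsf G^{s'}_{\Gamma(t)}$ in operator norm, uniformly in $t$. The bounded nonnegative quadratic form $u\mapsto\int_0^1\mathsf G^{s'}_\Gamma(u,u)\,dt$ is weakly lower semicontinuous on $L^2(I;H^{s'})$. Hence
\[
\int_0^1\mathsf G_\Gamma^{s'}(\dot\Gamma,\dot\Gamma)\,dt
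\le\liminf_i\int_0^1\mathsf G_{\Gamma_i}^{s'}(\dot\Gamma_i,\dot\Gamma_i)\,dt
\le2\liminf_i\cE(\Gamma_i).
\]
Now let $s'\nearrow s$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iv)]
The infimum of $\cE$ over paths from $f_0$ to $f_1$ is $\frac12\dist(f_0,f_1)^2<\infty$. It is attained by Lemma~\ref{lem:lsc}. By the Cauchy--Schwarz inequality, a minimizer has constant speed and minimal length, so it is a geodesic.
\end{proof}

\section{Shape space}\label{sec:shape}

We equip $\cM/\cG$ with the distance $\inf_{\varphi\in\cG}\dist(f_0,f_1\circ\varphi)$ between the classes of $f_0$ and $f_1$. The argument follows \cite[Section~6]{Bruveris}.

\begin{lemma}\label{lem:orbit}
Let $f,\tilde f\in\Imm^s$ and $\varphi_i\in\cG$. If $f\circ\varphi_i\to\tilde f$ in $C^1$, then $\tilde f=f\circ\varphi$ for some $\varphi\in\cG$.
\end{lemma}

\begin{proof}
Since $\varphi_i^*g_f\to g_{\tilde f}$, the maps $\varphi_i$ and their inverses are uniformly Lipschitz. So a subsequence converges uniformly to a homeomorphism $\varphi$ with $f\circ\varphi=\tilde f$. Given $x\in M$, choose a linear map $\pi\colon\R^m\to\R^n$ such that $\pi\circ f$ is a local diffeomorphism at $\varphi(x)$. Near $x$ we have
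\[
\varphi_i=(\pi\circ f)^{-1}\circ\pi\circ f\circ\varphi_i\;\longrightarrow\;(\pi\circ f)^{-1}\circ\pi\circ\tilde f=\varphi\quad\text{in }C^1 .
\]
Thus $\varphi$ is of class $H^s$ by (S4). Its differential is invertible because $\tilde f$ is an immersion, and it preserves an orientation if the $\varphi_i$ do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(v)]
Suppose that $\dist(f_0,f_1\circ\varphi_i)$ converges to the infimum $d<\infty$. Apply Lemma~\ref{lem:lsc} to minimizing geodesics from $f_0$ to $f_1\circ\varphi_i$. The limit $\Gamma$ has energy at most $d^2/2$, and by Lemma~\ref{lem:orbit} it ends at some $f_1\circ\varphi$. So the infimum is attained. In particular, the quotient distance is definite.

The projection of $\Gamma$ is $d$-Lipschitz and joins two points at distance $d$, so it is a minimizing geodesic. Finally, a Cauchy sequence in $\cM/\cG$ has a subsequence with summable consecutive distances. Since $\cG$ acts isometrically, this subsequence lifts inductively to a Cauchy sequence in $\cM$, which converges by (ii).
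\end{proof}

\section{Surfaces without weights}\label{sec:surfaces}

Now let $n=2$, $N=\R^m$, and $s\in\{3,4,\dots\}$. In this section $L:=1+\nabla^*\nabla$, its form is $q$, and $\norm\cdot_b:=\norm\cdot_{L^b(f)}$. We have to verify (P1)--(P3) for $G^\circ$.

Let $f$ be smooth. Integration by parts gives $\norm{\nabla T}_2^2\le\sqrt2\,\norm T_2\norm{\nabla^2T}_2$, and so
\begin{equation}\label{eq:interp}
\sum_{j\le s}\norm{\nabla^ju}_2\le C\norm u_{G_f^\circ}
\end{equation}
with $C$ independent of $f$. For integers $\sigma$ we also have $\norm{L^{\sigma/2}T}_2\le C\sum_{j\le\sigma}\norm{\nabla^jT}_2$. In view of Lemma~\ref{lem:sobolev}, this shows:
\begin{equation}\label{eq:NG0}
\text{if \eqref{eq:GN} holds with }V=1,\text{ then}\quad\cN_f(u)\le C(C_0)\,\norm u_{G_f^\circ}.
\end{equation}
The task is thus to bound $C_0$ along paths of bounded length. We do so by following an optimal constant at every scale, in the spirit of Perelman's noncollapsing argument \cite{Perelman}. For $\lambda\ge1$ put
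\[
\Lambda_\lambda(f):=\inf_{v\ne0}\frac{\lambda^{-1}\norm{dv}_2^2+\lambda\norm v_2^2}{\norm v_4^2}=\Lambda_1(\lambda f),
\qquad c:=\frac1{9C_S}.
\]

\begin{lemma}\label{lem:Lambda}
If $\lambda\ge C_S\norm{H_f}_4^2$, then $\Lambda_\lambda(f)\ge3c$. If $\Lambda_\lambda(f)\ge c$ for all $\lambda\ge\lambda_0\ge1$, then \eqref{eq:GN} holds with $V=1$ and $C_0=4\lambda_0/c$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:MS} to $v^2$ gives $\norm v_4^2\le2C_S\norm v_2\norm{dv}_2+C_S\norm{H_f}_4\norm v_2\norm v_4$. By Young's inequality,
\[
\norm v_4^2\le4C_S\norm v_2\norm{dv}_2+C_S^2\norm{H_f}_4^2\norm v_2^2\le3C_S\big(\lambda^{-1}\norm{dv}_2^2+\lambda\norm v_2^2\big).
\]
For the second claim take $\lambda=\max\{\lambda_0,\norm{dv}_2/\norm v_2\}$.
\end{proof}

The first variation of $g_f$ involves $\nabla u$, which $G^\circ$ does not bound pointwise a priori. However, $\Lambda_\lambda$ is invariant under diffeomorphisms, and this lets us trade $\nabla u$ for $\nabla^2u$. In dimension two, $\norm{\nabla^2u}_2$ is scale invariant.

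\begin{lemma}\label{lem:key}
There is an absolute constant $C$ with the following property. Let $f_t$ be a smooth family of immersions with velocity $u$, and let $\lambda\ge1$. Suppose that, at some time, $\Lambda_\lambda(f_t)$ is differentiable in $t$, that $\Lambda_\lambda(f_t)\le3c$, and that $\Lambda_{\lambda'}(f_t)\ge c$ for all $\lambda'\ge\lambda$. Then, at this time,
\[
\big|\tfrac d{dt}\Lambda_\lambda(f_t)\big|\le C\big(\norm{\nabla^2u}_2+\norm{\nabla^3u}_2\big).
\]
\end{lemma}

\begin{proof}
Multiplying the family by $\lambda$ leaves $\norm{\nabla^2u}_2$ unchanged and divides $\norm{\nabla^3u}_2$ by $\lambda$. So we may assume $\lambda=1$. Write $f:=f_t$, $g:=g_f$, and $\Lambda:=\Lambda_1(f)\in[c,3c]$. All integrals refer to $g$.

Since $H^1\subset L^4$ is compact, there is a smooth minimizer $v\ge0$, with
\[
\norm v_4=1,\qquad q(v)=\Lambda,\qquad Lv=\Lambda v^3 .
\]
Lemmas~\ref{lem:Lambda} and~\ref{lem:sobolev} give $\norm v_6\le Cq(v)^{1/2}\le C$, and then $\norm v_\infty\le C\norm{Lv}_2\le C$.

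\emph{Step 1: The minimizer is localized.} Testing the equation with $v\phi^2$ gives, for smooth $\phi$,
\begin{equation}\label{eq:ground}
q(v\phi)=\int v^2|d\phi|^2+\Lambda\int v^4\phi^2 .
\end{equation}
Suppose that $\int v^4\phi=0$. Expanding $q(v(1+\varepsilon\phi))\ge\Lambda\norm{v(1+\varepsilon\phi)}_4^2$ to second order in $\varepsilon$ by means of \eqref{eq:ground}, we find
\[
2\Lambda\int v^4\phi^2\le\int v^2|d\phi|^2 .
\]
We apply this to the components of $\psi:=f-\int v^4f$ and sum. Since $|d\psi|^2=2$, we obtain $\Lambda\int v^4|\psi|^2\le\int v^2\le\Lambda$. By \eqref{eq:ground} again, $q(v\psi)\le3\Lambda$. Therefore
\begin{equation}\label{eq:local}
\norm{\,|\psi|\,v}_2+\norm{\,|\psi|\,dv}_2\le C .
\end{equation}

\emph{Step 2: The first variation.} The quotient of the fixed function $v$ bounds $\Lambda_1$ from above at all times, with equality at time $t$. So both have the same derivative at $t$, namely
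\[
\dot\Lambda=-\int\langle S,\dot g\rangle,\qquad
S:=dv\otimes dv-\big(\tfrac12|dv|^2+\tfrac12v^2-\tfrac\Lambda4v^4\big)\,g .
\]
The equation for $v$ gives $\operatorname{div}S=(\Lambda v^3-Lv)\,dv=0$. Moreover $\dot g_{ij}=\langle\partial_iu,\partial_j\psi\rangle+\langle\partial_ju,\partial_i\psi\rangle$. Integrating by parts, we arrive at
\[
\dot\Lambda=2\int S^{ij}\langle\nabla_{ij}^2u,\psi\rangle .
\]
As $v$ is bounded, this implies $|\dot\Lambda|\le C\int(|dv|^2+v^2)\,w$ with $w:=|\psi|\,|\nabla^2u|$.

\emph{Step 3: Conclusion.} The function $w$ is Lipschitz, and $|dw|\le|\nabla^2u|+|\psi|\,|\nabla^3u|$. Testing the equation with $vw$ yields
\begin{align*}
\int(|dv|^2+v^2)\,w&=\Lambda\int v^4w-\int v\,\langle dv,dw\rangle\\
&\le C\big(\norm{\,|\psi|\,v}_2+\norm{dv}_2\big)\norm{\nabla^2u}_2+C\,\norm{\,|\psi|\,dv}_2\norm{\nabla^3u}_2 .
\end{align*}
The claim now follows from \eqref{eq:local}.
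\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Smoothness and invariance of $G^\circ$ are obtained as in Theorem~\ref{thm:P}. For (P3), note that $k=s-1$ and take
\[
\sum_{j\le k}c_j\norm{\nabla^ju}_2^2+c_s\big(\norm{L^{(s'-k)/2}\nabla^ku}_2^2-\norm{\nabla^ku}_2^2\big),\qquad k<s'<s .
\]

Let $\cK$ be controlled, and let $\cK_1$ be a controlled open neighborhood of it. Since $H^{s-2}\subset L^4$, Lemma~\ref{lem:Lambda} provides a $\lambda_0\ge1$ such that $\Lambda_\lambda(f)\ge3c$ for all smooth $f\in\cK_1$ and all $\lambda\ge\lambda_0$. By \eqref{eq:NG0}, \eqref{eq:tame2}, and density, we get $\norm u_{H^s}\le C\norm u_{G_f^\circ}$ on $\cK$. In particular, $G^\circ$ is strong.

It remains to show that bounded sets are controlled. Let $f_t$ be a smooth family of immersions starting in $\cK_1$, and put $\mu(t):=\inf_{\lambda\ge\lambda_0}\Lambda_\lambda(f_t)$. The functions $t\mapsto\log\Lambda_\lambda(f_t)$ are Lipschitz, uniformly in $\lambda$, so $\mu$ is continuous. Also $\mu(0)\ge3c$.

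Suppose that $\mu$ reaches the value $c$, for the first time at $t_1$. Choose $\lambda\ge\lambda_0$ with $\Lambda_\lambda(f_{t_1})\le2c$, and let $t_0<t_1$ be the last time before $t_1$ at which $\Lambda_\lambda(f_t)=3c$. Lemma~\ref{lem:key} applies almost everywhere on $(t_0,t_1)$. Together with \eqref{eq:interp}, it shows that the family has $G^\circ$-length at least some $\varepsilon_0>0$. This number depends only on $s$ and the coefficients $c_j$, and not on $\cK$.

Hence $\mu>c$ along all smooth families of length less than $\varepsilon_0$ that start in $\cK_1$. By Lemma~\ref{lem:Lambda} and \eqref{eq:NG0}, the integral $\int\cN_{f_t}(\dot f_t)\,dt$ is uniformly bounded for these families. By Lemma~\ref{lem:gronwall} they all lie in one controlled set. Smooth families are dense among all paths, and length is continuous. So the closure of this controlled set contains every path of length less than $\varepsilon_0$ that starts in $\cK$.

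Since $\varepsilon_0$ does not depend on $\cK$, finitely many repetitions of this step show that every ball is controlled. This proves (P2). Sections~\ref{sec:complete}--\ref{sec:shape} now apply without change.
\end{proof}

\appendix
\section{Two obstructions}\label{app}

The first observation shows that the range $s>n/2+1$ cannot be enlarged. It rests on the failure of the Sobolev embedding at the critical order; compare \cite{BHeM} for curves.

\begin{proposition}
Let $\mathsf G$ be a Riemannian metric on the smooth embeddings or immersions of $M$ that is invariant under smooth reparametrizations. Suppose that $\norm u_{\mathsf G_f}\le C\norm u_{H^{n/2+1}}$ at a single point $f$, and let $x_0\in M$. Then every ball around $f$ contains maps $\tilde f$ for which $|d\tilde f(x_0)|$ is arbitrarily small.
\end{proposition}

\begin{proof}
In a chart centered at $x_0$, let $\zeta$ be a smooth, compactly supported vector field with $\zeta(x)=x$ near $0$. Put $X_J(x):=-\frac1J\sum_{i=1}^J2^{-i}\zeta(2^ix)$. By Plancherel's theorem, the homogeneous $H^{n/2+1}$-product of the $i$-th and $j$-th summand is $O(2^{-|i-j|})$. Hence $\norm{X_J}_{H^{n/2+1}}=O(J^{-1/2})$.

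Let $\varphi_t$ be the flow of $X_J$. By invariance, the path $f\circ\varphi_t$ has the constant speed $\norm{df\,X_J}_{\mathsf G_f}=O(J^{-1/2})$. On the other hand, $d(f\circ\varphi_t)(x_0)=e^{-t}df(x_0)$. Take $t=J^{1/4}$ and let $J\to\infty$.
\end{proof}

The second observation explains why \eqref{eq:G} contains covariant derivatives of $u$. It also shows that Theorem~\ref{thm:surfaces} has no analogue for the Laplacian-based Sobolev metrics of \cite{BHM11,BHM20}.

\begin{proposition}
Let $M$ be a closed orientable surface and $N=\R^3$. There is a smooth family $f_t\colon M\to\R^3$, $0\le t\le t_0$, such that $f_t$ is an immersion precisely for $t>0$ and such that
\[
\int_0^{t_0}\norm{(\nabla^*\nabla+V)^{\sigma/2}\dot f_t}_{L^2(f_t)}\,dt<\infty
\]
for every $\sigma\ge0$, both for $V=1$ and for $V=1+|H_{f_t}|^2$.
\end{proposition}

\begin{proof}
For $w\in\mathbb C$ consider the Enneper surfaces
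\[
F_t(w):=\operatorname{Re}\big(t^2w-\tfrac13w^3,\ \mathrm i\,(t^2w+\tfrac13w^3),\ tw^2\big).
\]
They are harmonic and conformal, with induced metric $(t^2+|w|^2)^2|dw|^2$. So they fail to be immersed only at $(t,w)=(0,0)$. Let $D$ be the closed unit disc, and let $\eta$ be a cutoff supported in its interior with $\eta=1$ on $\frac12D$. If $t_0$ is small, then $F_{t_0}+\eta\,(F_t-F_{t_0})$ is an immersion on $\{\frac12\le|w|\le1\}$ for all $t\in[0,t_0]$, being $C^1$-close to $F_0$.

Embed $M$ into $2D\times[-1,1]$ so that it contains $D\times\{0\}$. Compose with $(w,z)\mapsto F_{t_0}(w)+\varepsilon z\,\nu(w)$, where $\nu$ is the unit normal of $F_{t_0}$ and $\varepsilon$ is small. This gives an immersion $\hat f$ of $M$ that extends $F_{t_0}|_D$. Put $f_t:=\hat f+\eta\,(F_t-F_{t_0})$.

On $\frac12D$ the mean curvature vanishes. Also $\dot f_t$ is harmonic there with respect to $g_{f_t}$, by conformal invariance. Hence $(\nabla^*\nabla+V)^i\dot f_t=\dot f_t$ on $\frac12D$ for every $i\in\mathbb N$. On the complement, all geometric quantities are smooth up to $t=0$. So the integrand is bounded for $\sigma=2i$, and by monotonicity for every $\sigma$.
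\end{proof}

\end{document}
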